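\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{The rank of knot Floer homology modulo four:\\ a reduced count and applications}
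\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a ribbon knot $K\subset S^3$, Dunfield, Gong, Hockenhull, Marengon and Willis conjectured that the rank of $\HFK(K)$ is congruent to $1$ modulo $4$. They checked this for 2.4 million knots. Here we give a counterexample. It is a fibered knot built from torus knots by cabling and connected sum, and the proof uses no computer calculation. It follows that the rank modulo $4$ is not a concordance invariant, and that ranks of ribbon knots fill every odd residue class modulo every power of $2$. We also find an integer homology sphere which bounds a smooth homology ball and whose Heegaard Floer homology has rank congruent to $3$ modulo $4$.
\end{abstract}

\section{INTRODUCTION}\label{sec:intro}

Let $K\subset S^3$ be a knot, and write $\rk(K)$ for the dimension of its knot Floer homology $\HFK(K)$ over $\F=\mathbb{Z}/2\mathbb{Z}$. This number is odd, is multiplicative under connected sum, and is unchanged by mirroring. For an alternating knot it equals the determinant. The determinant of a slice knot is an odd square, so $\rk(K)\equiv 1 \pmod 8$ for alternating slice knots, and it was a folk conjecture that the same congruence holds for all ribbon knots. In \cite{dghmw}, Dunfield, Gong, Hockenhull, Marengon and Willis disproved this and proposed a replacement.

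\begin{conj}[\cite{dghmw}]\label{conj:four}
If $K$ is a ribbon knot, then $\rk(K)\equiv 1\pmod 4$.
\end{conj}

They verified Conjecture \ref{conj:four} for 2.4 million ribbon knots and proved it for ribbon knots of fusion number one. They also showed that it holds if and only if $\rk$ modulo $4$ defines a homomorphism on the smooth concordance group. We know of no stronger result in either direction. The present paper shows that the conjecture is false.

Let $K_{p,q}$ denote the $(p,q)$-cable of $K$, with longitudinal winding $p$, and let $-K$ denote the reversed mirror image. Starting from the positive torus knots $T_{p,q}$, form
\begin{gather*}
W=T_{4,5}\cs T_{4,5}\cs -T_{4,9},\qquad P=W_{3,1},\qquad Q=W_{3,-2},\\
J=(T_{2,5})_{3,10},\qquad D=-(J\cs T_{2,3}),\\
X=P\cs -P\cs D,\qquad X'=Q\cs -Q\cs D.
\end{gather*}
Notice that $X$ and $X'$ are both concordant to $D$.

\begin{thm}\label{thm:main}
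The knot $K=X_{3,1}\cs -(X'_{3,1})$ is fibered and ribbon, and $\rk(K)\equiv 3\pmod 4$.
\end{thm}

In particular, $\rk$ modulo $4$ is not a concordance invariant. No higher power of $2$ gives a restriction either.

\begin{cor}\label{cor:all}
For each $k\geq 1$ and each odd integer $r$, there is a ribbon knot $K$ with $\rk(K)\equiv r\pmod{2^k}$.
\end{cor}

The proof passes through a second invariant. Let $a(K)$ be the dimension of $\HF$ of a large surgery on $K$ in the $\mathrm{Spin}^c$ structure labelled zero; an algebraic definition appears in Section \ref{sec:complexes}. The following is proved in Section \ref{sec:transfer}.

\begin{prop}\label{prop:transfer}
If $K$ and $K'$ are concordant, then modulo $4$
\[
\rk(K_{3,1})-\rk(K'_{3,1})\;\equiv\; a(K)-a(K')\;\equiv\;\dim\HF(S^3_{1}(K))-\dim\HF(S^3_{1}(K')).
\]
\end{prop}

Section \ref{sec:reduce} is devoted to the main calculation.

\begin{prop}\label{prop:key}
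The knots $X$ and $X'$ satisfy $a(X)-a(X')\equiv 2\pmod 4$.
\end{prop}

Together, Propositions \ref{prop:transfer} and \ref{prop:key} give Theorem \ref{thm:main}, as well as a version of it for closed manifolds.

\begin{thm}\label{thm:closed}
The integer homology sphere $Y=S^3_1(X)\cs -S^3_1(X')$ bounds a smooth integer homology ball, and $\dim\HF(Y)\equiv 3\pmod 4$.
\end{thm}

Our strategy resembles Tweedy's treatment of the reduced anti-diagonal filtration \cite{tweedy}. He compares two filtered complexes through their tensor products with a common factor. Over a field the complexes split into elementary summands, and this allows the common part to be cancelled. We use splitting and cancellation for the opposite purpose, which is to tell two complexes apart. After discarding summands that cannot affect a count modulo $4$, the complexes of $P$ and $Q$ each consist of a torus knot complex and one further summand $M$. The two cables are chosen so that $M$ is the same for both. The large summand $M\otimes M^\vee$ then occurs in both $P\cs -P$ and $Q\cs -Q$, and it cancels without being computed. What remains is counted, like the generators in Tweedy's fork diagrams, by intersecting curves in a punctured plane. The anti-diagonal itself and the theorems of \cite{tweedy} are not needed.

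The main outside input is the cabling theorem of Hanselman and Watson \cite{hw}, which Hom, Kang and Park applied to cables of ribbon knots in \cite{hkp}.

\begin{rmk}
Coefficients are in $\F$ throughout. The authors of \cite{dghmw} make a parallel conjecture for reduced Khovanov homology, and we do not settle that one; see Section \ref{sec:kh}.
\end{rmk}

\section{KNOT FLOER THEORY}\label{sec:background}

\subsection{Complexes}\label{sec:complexes}

Let $\Rr=\F[U,V]/(UV)$, with Alexander grading $A(U)=-1$ and $A(V)=1$. A \emph{complex} is a finitely generated free graded $\Rr$-module with a differential preserving $A$. Maslov gradings play no role, and we forget them. Write $\one$ for the complex with one generator in grading zero, and $C^\vee$ for the dual of $C$. The \emph{conjugate} $\overline C$ is obtained by exchanging $U$ with $V$ and negating $A$. We call $C$ \emph{self-conjugate} if $\overline C\simeq C$.

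The knot Floer complex of \cite{os:knot,ras} is a free complex $CFK(K)$ over $\F[U,V]$. Setting $U=V=0$ and taking homology gives $\HFK(K)$, and setting $UV=0$ gives a complex $\C(K)$ in the above sense. By \cite{os:knot} (see \cite{dhst} for this notation),
\begin{equation}\label{eq:formal}
\C(K\cs K')\simeq\C(K)\otimes\C(K'),\qquad \C(-K)\simeq\C(K)^\vee,\qquad \overline{\C(K)}\simeq\C(K).
\end{equation}

\begin{df}
For a complex $C$, let $a(C)$ be the dimension of its homology in Alexander grading zero. For a knot, let $a(K)=a(\C(K))$.
\end{df}

Clearly $a(\overline C)=a(C)$. Each generator of $C$ has exactly one nonzero monomial multiple in grading zero, so $a(C)$ has the same parity as the rank of $C$.

Two families of complexes will be used. Let $v$, $h$, $v_i$ and $h_i$ be positive integers.

\begin{df}
\begin{enumerate}[(i)]
\item The \emph{box} $\square_s(v,h)$ has generators $t,p,q,r$, with $A(t)=s$ and
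\[
\partial t=V^vp+U^hq,\qquad \partial p=U^hr,\qquad \partial q=V^vr.
\]
We omit the subscript when $s=0$.
\item The \emph{staircase} with \emph{steps} $(v_1,h_1),\dots,(v_n,h_n)$ has generators $x_0,y_1,x_1,\dots,y_n,x_n$, with
\[
\partial y_i=V^{v_i}x_{i-1}+U^{h_i}x_i.
\]
All of our staircases are \emph{symmetric}, meaning that $v_i=h_{n+1-i}$ and $A(x_0)=-A(x_n)$.
\end{enumerate}
\end{df}

The box is the Koszul complex of $V^v$ and $U^h$, and its conjugate is $\square_{-s}(h,v)$.

The complex of an L-space knot is the staircase for which $v_1,h_1,v_2,h_2,\dots$ are the gaps between consecutive exponents of the Alexander polynomial \cite{os:lens}. Positive torus knots are L-space knots. So is the $(p,q)$-cable of an L-space knot of genus $g$ when $q\geq p(2g-1)$ \cite{hedden}, and this covers $J$. The non-negative exponents of $\Delta_J(t)=\Delta_{T_{2,5}}(t^3)\Delta_{T_{3,10}}(t)$ are $0,2,3,4,5,8,9,14,15$. We thus have the following staircases:
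\[
\begin{array}{ll}
T=\C(T_{2,3}): & (1,1)\\
S=\C(T_{4,5}): & (1,3),(2,2),(3,1)\\
B=\C(T_{4,9}): & (1,3),(1,3),(2,2),(2,2),(3,1),(3,1)\\
J_0=\C(J): & (1,5),(1,3),(1,1),(1,2),(2,1),(1,1),(3,1),(5,1).
\end{array}
\]
For $k=1,2$, let $J_k$ be the staircase obtained from $J_0$ by inserting $k$ steps $(1,1)$ in the middle of its list.

\subsection{Immersed curves}\label{sec:curves}

Let $\Pl$ be the plane punctured at the points $(0,n+\frac12)$ for $n\in\mathbb{Z}$. A curve in $\Pl$ meeting the vertical axis minimally, at integer heights, determines a complex. Each crossing of the axis is a generator, whose grading is its height. An arc on the right of the axis which passes $h$ punctures is an arrow $U^h$ from its lower end to its upper end. An arc on the left which passes $v$ punctures is an arrow $V^v$ from its upper end to its lower end.

We recall the results of Hanselman, Rasmussen and Watson \cite{hrw1,hrw2}, in the form for complexes over $\Rr$ given by Kotelskiy, Watson and Zibrowius \cite{kwz}. See \cite{han} for a survey. Write $i(\cdot,\cdot)$ for the minimal intersection number, where a curve carrying a local system is counted with multiplicity its dimension.

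\begin{thm}[\cite{hrw1,hrw2,kwz}]\label{thm:curves}
The complex $\C(K)$ is represented by a multicurve in $\Pl$ with local systems, unique up to homotopy and isomorphism. Direct sums correspond to unions, conjugation to rotation by $\pi$ about the origin, and duality to reflection in the horizontal axis. Moreover:
\begin{enumerate}[(i)]
\item The multicurve is the union of one arc $\gamma_K$, running from the far left to the far right, and a collection $\Gamma_K$ of closed curves. The arc depends only on the concordance class of $K$ (see also \cite{dhst,hw}).
\item The dimension of $\HFK(K,s)$ is the minimal number of intersections with the segment joining the punctures at heights $s\pm\frac12$.
\item If the complex $C$ is represented by an arc and $Z$ by closed curves, then $a(C^\vee\otimes Z)=i(C,Z)$.
\item Let $\ell_s$ be the horizontal line at height $s\in\mathbb{Z}$. Then $\dim\HF(S^3_1(K))$ is the sum of $\sum_s i(\ell_s,\Gamma_K)$ and a number depending only on $\gamma_K$.
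\end{enumerate}
\end{thm}

We use the same symbol for a complex and its multicurve. Since $\one$ is the line $\ell_0$, part (iii) gives $a(Z)=i(\ell_0,Z)$. A closed curve crosses the axis an even number of times, so its complex has even rank.

A strand which moves steadily upward is described by a word in the letters $\w L$ and $\w R$. The word records, from bottom to top, whether the strand passes to the left or to the right of each puncture. A bar marks height zero. For intersections with closed curves we may turn the ends of a staircase to run vertically, and its word is then
\[
\cdots\w{RR}\;\w L^{v_1}\w R^{h_1}\cdots\w L^{v_n}\w R^{h_n}\;\w{LL}\cdots.
\]
The box $\square(2,2)$ consists of the two strands $\w{LL|RR}$ and $\w{RR|LL}$, joined above the highest puncture that they pass and below the lowest.

\subsection{Cables}\label{sec:cables}

We need the cabling theorem only for $p=3$.

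\begin{thm}[Theorem 1 from \cite{hw}]\label{thm:cable}
Draw three copies of the multicurve of $K$ side by side, each with its own column of punctures. Stretch them vertically by a factor of $3$, raise the left copy by $q$, lower the right copy by $q$, and join the three arcs end to end. Now slide all punctures horizontally onto the middle column, dragging the curves along. The result is the multicurve of $K_{3,q}$.
\end{thm}

Thus $\gamma_{K_{3,q}}$ is determined by $\gamma_K$ and $q$. Each closed curve $Z$ of $K$ gives three closed curves $f_{-1}Z$, $f_0Z$ and $f_1Z$, coming from the left, middle and right copies. The construction commutes with rotation about the origin, so
\begin{equation}\label{eq:rot}
\overline{f_jZ}=f_{-j}\overline Z.
\end{equation}

The middle curve $f_0Z$ depends only on $q$ modulo $3$. Suppose that $q\equiv 1\pmod 3$. Then the punctures of the middle column have heights $3n+\frac32$, those of the right column have heights $3n+\frac12$, and those of the left column have heights $3n-\frac12$. Hence
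\begin{equation}\label{eq:rule}
f_0Z\text{ passes the punctures at heights }3n+\tfrac12\text{ on the left, and those at }3n-\tfrac12\text{ on the right.}
\end{equation}
As a check on conventions, the same recipe applied to the unknot with $q=4$ gives the word $\w{LRR|LLR}$, which is the staircase $(1,2),(2,1)$ of $T_{3,4}$.

\section{A REDUCED COUNT MODULO FOUR}\label{sec:reduce}

We first describe which summands of a complex may be discarded. We then reduce the complexes of $P$ and $Q$, and finally compare $X$ with $X'$.

\subsection{Conjugate pairs}

\begin{df}
A complex $C$ \emph{reduces} to $C'$, written $C\red C'$, if $C\simeq C'\oplus N\oplus\overline N$ for some complex $N$ of even rank.
\end{df}

Reduction is transitive, and it is compatible with direct sums and duals.

\begin{lem}\label{lem:reduce}
Suppose that $C\red C'$. Then $a(C)\equiv a(C')\pmod 4$, and $C\otimes E\red C'\otimes E$ for every self-conjugate complex $E$.
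\end{lem}

\begin{proof}
We have $a(N\oplus\overline N)=2a(N)$, and $a(N)$ is even because $N$ has even rank. For the second claim, $N\otimes E$ has even rank and its conjugate is $\overline N\otimes E$.
\end{proof}

\subsection{Splitting products of staircases}

Splittings like the first one below are familiar from work on sums of L-space knots; compare \cite{hhn}. The second is a chain-level form of the decomposition of the tangent space to the Hilbert scheme at a monomial ideal \cite{es}. We include proofs of both.

\begin{lem}\label{lem:shuffle}
Let $C$ and $C'$ be staircases with steps $(v_i,h_i)$ and $(v'_j,h'_j)$, and let $C''$ be a staircase whose list of steps is a shuffle of these two lists. Assume that whenever a step $(v,h)$ from one list precedes a step $(v',h')$ from the other, we have $v\leq v'$ and $h\geq h'$. Then
\[
C\otimes C'\cong C''\oplus\bigoplus_{i,j}\square_{A(y_i)+A(y'_j)}\big(\min(v_i,v'_j),\,\min(h_i,h'_j)\big).
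\]
\end{lem}

\begin{proof}
View the generators of $C\otimes C'$ as the cells of a rectangular grid. The $x_ix'_j$ are the vertices, the $x_iy'_j$ and $y_ix'_j$ are the edges, and the $y_iy'_j$ are the squares. The shuffle determines a monotone path from the vertex $x_0x'_0$ to the opposite corner. The vertices and edges of this path span a copy of $C''$.

Suppose that step $i$ of $C$ precedes step $j$ of $C'$, and set
\begin{align*}
t&=y_iy'_j, & p&=x_{i-1}y'_j+V^{v'_j-v_i}\,y_ix'_{j-1},\\
q&=y_ix'_j+U^{h_i-h'_j}\,x_iy'_j, & r&=x_{i-1}x'_j+U^{h_i-h'_j}V^{v'_j-v_i}\,x_ix'_{j-1}.
\end{align*}
Then $\partial t=V^{v_i}p+U^{h'_j}q$, $\partial p=U^{h'_j}r$ and $\partial q=V^{v_i}r$, so these elements span the required box. If step $j$ precedes step $i$, exchange the roles of the two factors.

The first terms of $r$, $p$ and $q$ are the corner of the square farthest from the path and the two sides meeting there. Each vertex or edge off the path arises as such a first term for exactly one square, and the second terms lie nearer to the path. So the boxes and the path together form a basis.
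\end{proof}

\begin{cor}\label{cor:products}
We have
\[
S\otimes S\red B\oplus\square(2,2),\qquad J_0\otimes T\red J_1,\qquad J_1\otimes T\red J_2\oplus\square(1,1).
\]
\end{cor}

\begin{proof}
For $S\otimes S$, alternate the steps of the two factors. For the other two products, place the step of $T$ just after the fourth step of $J_0$ or $J_1$. The earlier steps have $v=1$ and the later steps have $h=1$. So Lemma \ref{lem:shuffle} applies in all three cases.

If the factors have $n$ and $n'$ steps, then the boxes indexed by $(i,j)$ and $(n+1-i,n'+1-j)$ are conjugate. A box is left unpaired only when $n$ and $n'$ are both odd. This central box is $\square(2,2)$ in the first case and $\square(1,1)$ in the third.
\end{proof}

\begin{lem}\label{lem:end}
If $C$ is a symmetric staircase, then $C\otimes C^\vee\red\one$.
\end{lem}

\begin{proof}
Rename the generators $x_0,y_1,\dots,x_n$ as $z_0,z_1,\dots,z_{2n}$, and let $E_{k,l}=z_k\otimes z_l^*$. Let $N$ be spanned by the $E_{k,l}$ with $k>l$, together with the elements
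\[
e_i=E_{2i-2,2i-2}+E_{2i-1,2i-1},\qquad 1\leq i\leq n.
\]
The differential changes one index by one, so $\partial E_{k,l}\in N$ when $k>l+1$. The element $E_{2i,2i-1}$ is a cycle, and the diagonal part of $\partial E_{2i-1,2i-2}$ is $V^{v_i}e_i$. In $\partial e_i$ the two terms $V^{v_i}E_{2i-2,2i-1}$ cancel, and the other terms have $k>l$. Hence $N$ is a subcomplex. Its rank is $n(2n+1)+n=2n(n+1)$, which is even.

The symmetry $z_k\leftrightarrow z_{2n-k}$ carries $N$ to a subcomplex isomorphic to $\overline N$. This is spanned by the $E_{k,l}$ with $k<l$ and the elements $E_{2i-1,2i-1}+E_{2i,2i}$. The diagonal elements in the two subcomplexes form a basis for the span of the sums of an even number of the $E_{k,k}$. The cycle $\sum_kE_{k,k}$ has an odd number of terms, so it completes a basis and spans a summand $\one$.
\end{proof}

\begin{lem}\label{lem:box}
We have $\square(2,2)\otimes B^\vee\red\square(2,2)$.
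\end{lem}

\begin{proof}
The central generator of $B^\vee$ has $\partial x_3^*=U^2y_3^*+V^2y_4^*$. The other generators span two conjugate subcomplexes $H$ and $\overline H$, containing the cycles $y_3^*$ and $y_4^*$ respectively. So $\square(2,2)\otimes B^\vee$ is the mapping cone of
\[
\square(2,2)\longrightarrow\square(2,2)\otimes(H\oplus\overline H),\qquad m\longmapsto U^2m\otimes y_3^*+V^2m\otimes y_4^*.
\]
Multiplication by $U^2$ or by $V^2$ is null-homotopic on the Koszul complex $\square(2,2)$. Therefore the cone splits, and we may take $N=\square(2,2)\otimes H$.
\end{proof}

\subsection{The reduced complexes of $P$ and $Q$}

Let $M=f_0\,\square(2,2)$, formed with $q\equiv1\pmod 3$. This is a self-conjugate closed curve. Apply \eqref{eq:rule} to the two strands of the box. We find that $M$ and $M^\vee$ each consist of two strands, which pass the ten punctures at heights $-\frac92,\dots,\frac92$ and are joined at the top and the bottom:
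\begin{equation}\label{eq:M}
\begin{array}{lll}
 & \text{first strand} & \text{second strand}\\
M: & \w{LRLLR|LRRLR} & \w{RRLRR|LLRLL}\\
M^\vee: & \w{RLRRL|RLLRL} & \w{LLRLL|RRLRR}.
\end{array}
\end{equation}

\begin{prop}\label{prop:PQ}
We have $\C(P)\red\one\oplus M$ and $\C(Q)\red T^\vee\oplus M$.
\end{prop}

\begin{proof}
By \eqref{eq:formal}, Corollary \ref{cor:products}, and Lemmas \ref{lem:reduce}, \ref{lem:end} and \ref{lem:box},
\[
\C(W)\simeq S\otimes S\otimes B^\vee\red\big(B\oplus\square(2,2)\big)\otimes B^\vee\red\one\oplus\square(2,2).
\]
So the multicurve of $W$ is $\ell_0\cup\square(2,2)\cup N\cup\overline N$ for some $N$. It has only one arc, so $N$ consists of closed curves.

Now apply Theorem \ref{thm:cable} with $q=1$ and with $q=-2$. The line $\ell_0$ becomes the curve of the $(3,q)$-cable of the unknot. This cable is the unknot for $q=1$ and the left-handed trefoil for $q=-2$, and so it contributes $\one$ or $T^\vee$. Since $1\equiv-2\pmod 3$, the middle copy of the box is $M$ in both cases. By \eqref{eq:rot}, the remaining closed curves fall into conjugate pairs: $f_1\square(2,2)$ is paired with $f_{-1}\square(2,2)$, and $f_jN$ with $f_{-j}\overline N$.
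\end{proof}

\subsection{Intersection numbers}

\begin{lem}\label{lem:count}
Let $C$ be a staircase and let $Z$ be $M$ or $M^\vee$. Read up the first strand of $Z$ and then down the second, keeping only the letters which differ from the letter of $C$ at the same puncture. Then $a(C^\vee\otimes Z)$ is the number of changes of letter in the resulting cyclic word.
\end{lem}

\begin{proof}
By Theorem \ref{thm:curves}(iii) we must compute $i(C,Z)$. From each puncture draw the horizontal ray pointing away from $C$. The complement of the rays is simply connected, so they determine a free basis of $\pi_1(\Pl)$. The curve $C$ splits this group as the free product of the subgroups generated by the rays on its left and by those on its right. The minimal number of crossings of a loop with $C$ is the number of changes of factor in its cyclically reduced word.

The curve $Z$ crosses a ray exactly at the letters which are kept, and each such letter tells on which side of $C$ that ray lies. Neither strand crosses a ray twice. Exactly one of the two strands crosses the ray of the highest puncture passed by $Z$, and the same holds for the lowest. So no cancellation occurs where the strands are joined, and the word is cyclically reduced.
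\end{proof}

At the ten relevant punctures, the staircases $J_k$ have the words
\[
J_0:\ \w{LRLRR|LLRLR},\qquad J_1:\ \w{RLRRL|RLLRL},\qquad J_2:\ \w{LRRLR|LRLLR}.
\]
Comparing these with \eqref{eq:M} gives Table \ref{tab:count}.

\begin{table}[h]
\centering
\begin{tabular}{ccllc}
$C$ & $Z$ & kept going up & kept going down & $a(C^\vee\otimes Z)$\\ \hline
$J_0$ & $M$ & $\w{LR}$ & $\w{LR}$ & $4$\\
$J_1$ & $M$ & $\w{LRLLRLRRLR}$ & $\w{LRLRLR}$ & $14$\\
$J_1$ & $M^\vee$ & none & $\w{RRLL}$ & $2$\\
$J_2$ & $M^\vee$ & $\w{RLRLRLRL}$ & $\w{RRLL}$ & $10$
\end{tabular}
\caption{Four applications of Lemma \ref{lem:count}.}\label{tab:count}
\end{table}

\begin{rmk}
The table can also be checked without curves. The complex $M$ is the reduction modulo $UV$ of a free resolution of the twelve-dimensional $\F[U,V]$-module
\[
\mathcal M=(U^3,UV,V^3)\,/\,(U^5,U^4V,U^3V^3,UV^4,V^5).
\]
Regard the $J_k$ as complexes over $\F[U,V]$, and take the homology in Alexander grading zero of $J_0^\vee\otimes\mathcal M$, $J_1^\vee\otimes\mathcal M$, $J_1\otimes\mathcal M$ and $J_2\otimes\mathcal M$. As $\F[UV]$-modules these have $2$, $7$, $1$ and $5$ cyclic summands. Each cyclic summand contributes $2$ to the corresponding entry.
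\end{rmk}

One more term will appear.

\begin{lem}\label{lem:unit}
We have $a(\square(1,1)\otimes M^\vee)\equiv0\pmod4$.
\end{lem}

\begin{proof}
Over $\F[U,V]$, the box $\square(1,1)$ is a free resolution of $\F$. So for any knot $K$, the complex $G=\square(1,1)\otimes CFK(K)$ has homology $\HFK(K)$, on which $UV$ acts as zero. The long exact sequence for multiplication by $UV$ on $G$ gives
\[
a(\square(1,1)\otimes\C(K))=2\dim\HFK(K,0).
\]
This is congruent to $2$ modulo $4$, because $\rk(K)$ is odd and $\HFK(K)$ is symmetric in the Alexander grading. Apply this to $-P$ and to the unknot, and subtract. Since $\C(-P)\red\one\oplus M^\vee$, the claim follows from Lemma \ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $E=\C(D)\simeq J_0^\vee\otimes T^\vee$. The complexes $E$, $T$, $M$, $\C(P)$, $\C(Q)$ and their duals are all self-conjugate, so Lemma \ref{lem:reduce} allows us to reduce one tensor factor at a time. By Proposition \ref{prop:PQ} and Lemma \ref{lem:end},
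\begin{align*}
\C(P\cs -P)&\red\one\oplus M\oplus M^\vee\oplus(M\otimes M^\vee),\\
\C(Q\cs -Q)&\red\one\oplus(T\otimes M)\oplus(T^\vee\otimes M^\vee)\oplus(M\otimes M^\vee).
\end{align*}
Tensor both lines with $E$, apply $a$, and subtract. The first and last summands cancel, which leaves
\[
a(X)-a(X')\equiv a(E\otimes M)+a(E\otimes M^\vee)-a(E\otimes T\otimes M)-a(E\otimes T^\vee\otimes M^\vee)\pmod4.
\]
The box $\square(1,1)$ is self-dual, so Corollary \ref{cor:products} and Lemma \ref{lem:end} give
\[
E\red J_1^\vee,\qquad E\otimes T\red J_0^\vee,\qquad E\otimes T^\vee\red J_2^\vee\oplus\square(1,1).
\]
By Table \ref{tab:count} and Lemma \ref{lem:unit}, we conclude that
\[
a(X)-a(X')\equiv14+2-4-10=2\pmod 4.\qedhere
\]
\end{proof}

\section{APPLICATIONS}

\subsection{Cables and surgeries}\label{sec:transfer}

For a multicurve $Z$, let $\rk(Z)$ be its minimal number of intersections with the vertical axis. Take $q=1$ in Theorem \ref{thm:cable}.

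\begin{lem}\label{lem:cable}
If $\Gamma$ is a self-conjugate collection of closed curves, then
\[
\rk(f_{-1}\Gamma)+\rk(f_0\Gamma)+\rk(f_1\Gamma)\equiv a(\Gamma)\pmod 4.
\]
\end{lem}

\begin{proof}
By \eqref{eq:rot} the two outer terms are equal. Each is even, so their sum is divisible by $4$.

Put $f_0\Gamma$ in minimal position with the axis, and let $n_s$ be its number of crossings at height $s$. Then $n_s=n_{-s}$, so
\[
\rk(f_0\Gamma)=n_0+2\sum_{s>0}n_s.
\]
The sum counts intersections with the vertical ray running upward from the puncture at height $\frac12$. Modulo $2$, it therefore equals the total winding number of $f_0\Gamma$ about this puncture. That puncture came from the right column, and the middle copy of $\Gamma$ does not wind around it. Hence $\rk(f_0\Gamma)\equiv n_0\pmod4$.

Now undo the slide of the punctures. The segment between heights $-\frac12$ and $\frac12$ becomes an arc from a puncture of the left column to a puncture of the right column, crossing the middle column at height zero. The middle copy of $\Gamma$ lies in a vertical strip about the middle column, and within this strip the arc is isotopic to $\ell_0$. So $n_0=i(\ell_0,\Gamma)=a(\Gamma)$.
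\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
By Theorem \ref{thm:curves}(i), we have $\gamma_K=\gamma_{K'}$. The collections $\Gamma_K$ and $\Gamma_{K'}$ are self-conjugate by \eqref{eq:formal}. Since $a$ is additive,
\[
a(K)-a(K')=a(\Gamma_K)-a(\Gamma_{K'}).
\]
The cables $K_{3,1}$ and $K'_{3,1}$ also have the same arc, so the first congruence follows from Theorem \ref{thm:curves}(ii) and Lemma \ref{lem:cable}.

Each number $i(\ell_s,\Gamma_K)$ is even, and $i(\ell_s,\Gamma_K)=i(\ell_{-s},\Gamma_K)$. Therefore
\[
\sum_s i(\ell_s,\Gamma_K)\equiv i(\ell_0,\Gamma_K)=a(\Gamma_K)\pmod 4,
\]
and likewise for $K'$. The second congruence now follows from Theorem \ref{thm:curves}(iv).
\end{proof}

\subsection{Ribbon knots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Torus knots are fibered, and this property is preserved by mirrors, connected sums and cables. So $K$ is fibered.

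The knots $P\cs -P$ and $Q\cs -Q$ are ribbon. Hence each of $X$ and $X'$ is obtained from $D$ by adding a split unlink and fusing it to $D$ with bands. Taking three parallel copies of each unknot and each band shows that $X_{3,1}$ and $X'_{3,1}$ are obtained from $D_{3,1}$ in the same way. So $K$ is obtained in this way from the ribbon knot $D_{3,1}\cs -(D_{3,1})$, and is itself ribbon.

By Propositions \ref{prop:transfer} and \ref{prop:key}, the odd numbers $\rk(X_{3,1})$ and $\rk(X'_{3,1})$ are distinct modulo $4$. Their product $\rk(K)$ is therefore congruent to $3$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We need one ribbon knot of rank $5$ modulo $8$; the failure of the congruence modulo $8$ is due to \cite{dghmw}. The stevedore knot $6_1$ is ribbon and alternating, and its complex is $\one\oplus\square(1,1)\oplus\square(1,1)$ by \cite{petkova}. Since $a(\square(1,1))=2$, Lemma \ref{lem:cable} shows that each box contributes the same number, congruent to $2$ modulo $4$, to the rank of the ribbon knot $(6_1)_{3,1}$. That rank is therefore $5$ modulo $8$.

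The finite group $(\mathbb{Z}/2^k\mathbb{Z})^\times$ is generated by any integer congruent to $5$ modulo $8$ together with any integer congruent to $3$ modulo $4$. So connected sums of copies of $(6_1)_{3,1}$ and of the knot in Theorem \ref{thm:main} realize every odd residue.
\end{proof}

\subsection{Homology spheres}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Surgery along a concordance from $X$ to $X'$ gives a smooth homology cobordism from $S^3_1(X)$ to $S^3_1(X')$. Removing a neighborhood of an arc joining its two ends leaves a homology ball bounded by $Y$. The groups $\HF(S^3_1(X))$ and $\HF(S^3_1(X'))$ have odd dimension, and by Propositions \ref{prop:transfer} and \ref{prop:key} these dimensions are distinct modulo $4$. The dimension of $\HF(Y)$ is their product.
\end{proof}

\section{FUTURE DIRECTIONS}

\subsection{Khovanov homology}\label{sec:kh}

Our proof relies on the conjugation symmetry and on a cabling formula, and we have no analogue of either for Khovanov homology. We do not know the rank modulo $4$ of the reduced Khovanov homology of the knot in Theorem \ref{thm:main}. One could try to repeat the cancellation of Section \ref{sec:reduce} with the curve invariants of four-ended tangles, using two tangles which share a closed component.

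\subsection{Smaller examples}

The knot in Theorem \ref{thm:main} has genus $966$, and we have made no attempt to minimize this. Conjecture \ref{conj:four} holds for fusion number one, so it is natural to ask for the least fusion number of a counterexample.

\subsection{Other moduli}

Corollary \ref{cor:all} concerns only powers of $2$. One could ask whether every sufficiently large odd integer is the rank of the knot Floer homology of a ribbon knot.

\end{document}
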